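\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\RL}{R^{\Lambda}}
\newcommand{\EL}{E^{\Lambda}}
\newcommand{\FL}{F^{\Lambda}}
\newcommand{\Laur}{H(\!(t^{-1})\!)}
\newcommand{\Pow}{H[\![t^{-1}]\!]}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
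\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[A short proof of the cyclotomic categorification theorem]
{A Short Proof of the\\ Cyclotomic Categorification Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kang-Kashiwara and Webster that
cyclotomic Khovanov-Lauda-Rouquier algebras categorify the integrable
irreducible highest weight modules of symmetrizable quantum groups. The
$\mathfrak{sl}_2$-relations are obtained directly, from one identity for
intertwiners and division by a Laurent series. Exactness of the induction
functors, which Kang and Kashiwara establish first and at length, then follows
by an immediate induction. The base ring and the parameters are as general as
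in their work.
\end{abstract}

\maketitle

\section{Introduction}

Let $U_q(\g)$ be the quantum group of a symmetrizable Kac-Moody algebra and
put $\A=\Z[q,q^{-1}]$. Khovanov and Lauda \cite{KL09,KL11} and Rouquier
\cite{R08} defined graded algebras $R(\beta)$ whose projective modules
categorify $U_\A^-(\g)$. A dominant integral weight $\Lambda$ determines
quotients $\RL(\beta)$ of these algebras, and the \emph{cyclotomic
categorification conjecture} of \cite{KL09} predicts that the quotients
categorify the irreducible module $V(\Lambda)$. Cases of finite and affine type
$A$ were settled by Brundan-Stroppel \cite{BS11} and Brundan-Kleshchev
\cite{BK09}, and the statement about crystals by Lauda-Vazirani \cite{LV11}.
The full conjecture is a theorem of Kang and Kashiwara \cite{KK12} and of
Webster \cite{Web17}, whose proof goes through the diagrammatic categorified
quantum group. Naisse and Vaz \cite{NV22} later reinterpreted the proof of
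Kang and Kashiwara by means of a dg-enhancement of $\RL(\beta)$. For parabolic
versions, see \cite{NV22,Mur25}.

In this paper we give a short proof of the three main results of \cite{KK12}.
They concern the restriction and induction functors $\EL_i$ and $\FL_i$.
\begin{enumerate}[(1)]
\item Put $\ell=\langle h_i,\Lambda-\beta\rangle$. On $\Mod(\RL(\beta))$ there
are explicit isomorphisms (Theorem~\ref{thm:sl2})
\begin{align*}
q_i^{-2}\FL_i\EL_i\oplus\bigoplus_{k=0}^{\ell-1}q_i^{2k}\Id
&\isoto\EL_i\FL_i &&(\ell\ge0),\\
q_i^{-2}\FL_i\EL_i
&\isoto\EL_i\FL_i\oplus\bigoplus_{k=0}^{-\ell-1}q_i^{-2k-2}\Id &&(\ell\le0).
\end{align*}
\item The right $\RL(\beta)$-module $\RL(\beta+\alpha_i)e(\beta,i)$ is finitely
generated and projective. Hence $\EL_i$ and $\FL_i$ are exact and preserve
projectives (Theorem~\ref{thm:proj}).
\item We have $[\Proj(\RL)]\simeq V_\A(\Lambda)$ and
$[\Rep(\RL)]\simeq V_\A(\Lambda)^\vee$ as $U_\A(\g)$-modules
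(Theorem~\ref{thm:main}).
\end{enumerate}

The proof in \cite{KK12} begins with (2). It constructs a two-term resolution of
$\FL_i$. To see that the differential is injective, it builds a second map in
the opposite direction and computes the composite by a long induction. A
finiteness lemma and a homological lemma then give (2), and (1) is extracted
from the resolution by the snake lemma, a recursion and a triangularity argument.

Our observation is that (1) can be proved first, and that none of these steps is
then needed. Let $H=\RL(\beta)$ and let $D$ be the bimodule of $\FL_i\EL_i$.
Directly from the definitions, the bimodule of $\EL_i\FL_i$ is the quotient of
a right $H[t]$-module $B=D\oplus H[t]$ by the submodule generated by a single
element $\overline\omega$. A geometric series defines an $H[t]$-linear map
$\rho\colon B\to\Laur$, and a short calculation shows that
$\rho(\overline\omega)$ has invertible leading coefficient and degree $\ell$.
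Division by this series gives both isomorphisms in (1) at once. Since the
commutation relations express every $\EL_i\FL_j$ through functors on fewer
strands, (2) follows by induction. The finiteness of $\RL(\beta)$ and the
integrability needed for (3) also come out as consequences.

Several ingredients are due to Kang and Kashiwara, and we reprove them here.
Proposition~\ref{prop:mackey} is \cite[Proposition 3.3]{KK12}.
Lemma~\ref{lem:ideal} is a one-sided form of the calculation by which they
treat $i\ne j$ in \cite[Theorem 5.1]{KK12}. Lemma~\ref{lem:key} is our
replacement for \cite[Theorem 4.15]{KK12}, which uses a variant of the
intertwiners, and the rational function $\rho(\overline\omega)$ is implicit in
\cite[Lemma 5.5]{KK12}. The intertwiners themselves are standard (see
\cite[\S1.3]{KKK18}). The form of the maps in (1) comes from \cite{CR08,R08},
and collecting dotted caps and bubbles into Laurent series is a familiar device
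(see \cite{BSW20}). What is new, as far as we know, is the direct proof of (1)
through $\rho$ and the resulting elimination of the resolution.

The only result quoted in the proofs of (1) and (2) is the basis theorem for
$R(\beta)$. For (3) we also quote, as \cite{KK12} does, the categorification of
$U_\A^-(\g)$ and textbook facts on $V(\Lambda)$. None of these involves
cyclotomic quotients.

Sections~\ref{sec:U} and~\ref{sec:R} fix notation and collect what we need about
$U_q(\g)$ and $R(\beta)$. Section~\ref{sec:cyc} contains two lemmas on the
cyclotomic ideal. In Section~\ref{sec:sl2} we prove (1) and (2) and, for
completeness, recover the resolution of \cite{KK12}. Section~\ref{sec:V}
deduces (3).

\section{Quantum groups and highest weight modules}\label{sec:U}

Fix a symmetrizable generalized Cartan matrix $(a_{ij})_{i,j\in I}$, with $I$
finite, and a Cartan datum for it. Thus we have a weight lattice $P$, linearly
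independent simple roots $\alpha_i\in P$, simple coroots
$h_i\in P^\vee=\Hom(P,\Z)$ with $\langle h_i,\alpha_j\rangle=a_{ij}$, and a
symmetric form $(\ |\ )$ with $(\alpha_i|\alpha_i)\in2\Z_{>0}$ and
$\langle h_i,\lambda\rangle=2(\alpha_i|\lambda)/(\alpha_i|\alpha_i)$. Write
$Q^+=\sum_i\Z_{\ge0}\alpha_i$, let $|\beta|$ be the height of $\beta\in Q^+$,
and put
\[
q_i=q^{(\alpha_i|\alpha_i)/2},\qquad
[k]_i=\frac{q_i^k-q_i^{-k}}{q_i-q_i^{-1}}\quad(k\in\Z).
\]

The quantum group $U_q(\g)$ is the $\Q(q)$-algebra with the usual generators
$e_i$, $f_i$, $q^h$ $(h\in P^\vee)$ and relations \cite{Lus93}. In particular,
$e_if_j-f_je_i$ acts on a vector of weight $\lambda$ by
$\delta_{ij}[\langle h_i,\lambda\rangle]_i$. The $\A$-subalgebra $U_\A(\g)$ is
generated by the $q^h$ and the divided powers of the $e_i$ and $f_i$. The
divided powers of the $f_i$ alone generate the $\A$-form $U_\A^-(\g)$ of
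$U_q^-(\g)$.

Throughout, $\Lambda\in P$ satisfies $\langle h_i,\Lambda\rangle\ge0$ for all
$i$. The Verma module $M(\Lambda)$ is free over $U_q^-(\g)$ on its highest
weight vector $v_\Lambda$.

\begin{Prop}[{\cite[3.5.6, 6.2.3, 19.3.2]{Lus93}}]\label{prop:hw}
The vectors $f_i^{\langle h_i,\Lambda\rangle+1}v_\Lambda\in M(\Lambda)$ are
killed by all the $e_j$. The quotient of $M(\Lambda)$ by the submodule they
generate is the irreducible module $V(\Lambda)$. In $V(\Lambda)$, the $\A$-form
$V_\A(\Lambda):=U_\A(\g)v_\Lambda$ is equal to $U_\A^-(\g)v_\Lambda$.
\end{Prop}

The module $V(\Lambda)$ carries a non-degenerate symmetric bilinear form for
which distinct weight spaces are orthogonal, $(v_\Lambda,v_\Lambda)=1$ and
$(e_iu,v)=(u,f_iv)$. We denote by $V_\A(\Lambda)^\vee$ the lattice dual to
$V_\A(\Lambda)$, so that
$V_\A(\Lambda)^\vee_\lambda\simeq\Hom_\A(V_\A(\Lambda)_\lambda,\A)$.

\section{The Khovanov-Lauda-Rouquier algebra}\label{sec:R}

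Let $\cor=\bigoplus_{k\ge0}\cor_k$ be any graded commutative ring. Choose
$Q_{ij}(u,v)\in\cor[u,v]$ with $Q_{ii}=0$ and $Q_{ij}(u,v)=Q_{ji}(v,u)$. For
$i\ne j$ we require that $Q_{ij}$ be homogeneous of degree
$-2(\alpha_i|\alpha_j)$, where $\deg u=(\alpha_i|\alpha_i)$ and
$\deg v=(\alpha_j|\alpha_j)$, and that the coefficient $c_{ij}$ of
$u^{-a_{ij}}$ lie in $\cor_0^\times$. As $\cor$ has no negative degrees,
\begin{equation}\label{eq:lead}
Q_{ij}(u,v)=c_{ij}u^{-a_{ij}}+(\text{terms of lower degree in $u$})
\qquad(i\ne j).
\end{equation}

\begin{Def}
The $\cor$-algebra $R(n)$ is generated by orthogonal idempotents $e(\nu)$
$(\nu\in I^n)$ with sum $1$, elements $x_1,\dots,x_n$ commuting with each other
and with the $e(\nu)$, and elements $\tau_1,\dots,\tau_{n-1}$, subject to
\begin{gather*}
\tau_ke(\nu)=e(s_k\nu)\tau_k,\qquad
\tau_k\tau_l=\tau_l\tau_k\quad(|k-l|>1),\\
\tau_k^2e(\nu)=Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})e(\nu),\\
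(\tau_kx_l-x_{s_k(l)}\tau_k)e(\nu)
=\delta_{\nu_k,\nu_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\nu),\\
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)
=\delta_{\nu_k,\nu_{k+2}}
\frac{Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})-Q_{\nu_k,\nu_{k+1}}(x_{k+2},x_{k+1})}
{x_k-x_{k+2}}e(\nu).
\end{gather*}
Here $s_k=(k,k+1)\in S_n$. The grading is determined by $\deg e(\nu)=0$,
$\deg x_ke(\nu)=(\alpha_{\nu_k}|\alpha_{\nu_k})$ and
$\deg\tau_ke(\nu)=-(\alpha_{\nu_k}|\alpha_{\nu_{k+1}})$.
\end{Def}

Let $\psi$ be the anti-involution fixing the generators. Let $\Pol_n$ be the
commutative subalgebra generated by the $x_k$ and the $e(\nu)$. It carries an
action of $S_n$, and $\tau_kf-s_k(f)\tau_k\in\Pol_n$ for $f\in\Pol_n$. For
$|\beta|=n$, let $I^\beta$ be the set of $\nu\in I^n$ with
$\sum_k\alpha_{\nu_k}=\beta$, and put
\begin{gather*}
e(\beta)=\sum_{\nu\in I^\beta}e(\nu),\qquad R(\beta)=R(n)e(\beta),\\
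e(\beta,i)=\sum_{\nu\in I^\beta}e(\nu,i),\qquad
e(n,i)=\sum_{\nu\in I^n}e(\nu,i).
\end{gather*}
We write $\Mod$ for categories of graded left modules, and $q$ for the shift
$(qM)_k=M_{k-1}$.

\begin{Thm}[{\cite[Theorem 2.5]{KL09}, \cite[Theorem 3.7]{R08}}]\label{thm:basis}
Choose a reduced expression for each $w\in S_n$, and let $\tau_w$ be the
corresponding product of the $\tau_k$. Then the elements
$\tau_wx_1^{r_1}\cdots x_n^{r_n}e(\nu)$, for $w\in S_n$, $r_k\ge0$ and
$\nu\in I^n$, form a $\cor$-basis of $R(n)$.
\end{Thm}

Concatenation therefore identifies $R(m)\otimes_\cor R(n)$ with a subalgebra
$R(m,n)$ of $R(m+n)$. We regard $R(n)$ as the unital subalgebra $R(n)\otimes1$
of $R(n,1)\subset R(n+1)$. Taking shortest coset representatives in
Theorem~\ref{thm:basis}, we get
\begin{equation}\label{eq:cosets}
R(n+1)=\bigoplus_{l=1}^{n+1}\tau_l\tau_{l+1}\cdots\tau_n\,R(n,1)
=\bigoplus_{k=0}^{n}\tau_k\cdots\tau_2\tau_1\,R(1,n).
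\end{equation}
Empty products are $1$, and each summand is a free right module of rank one.

\begin{Prop}\label{prop:mackey}
There is an isomorphism of $(R(n),R(n))$-bimodules
\[
\bigl(R(n)\otimes_{R(n-1)}R(n)\bigr)\oplus R(n,1)\isoto R(n+1),\qquad
(y\otimes z,\ f)\longmapsto y\tau_nz+f .
\]
For $n=0$ the first summand is omitted.
\end{Prop}

\begin{proof}
The map is well defined because $\tau_n$ commutes with $R(n-1)$. By
\eqref{eq:cosets}, the first summand is a free right $R(n)$-module on the
elements $\tau_l\cdots\tau_{n-1}x_n^re(n-1,j)\otimes1$, where $1\le l\le n$,
$r\ge0$ and $j\in I$. Modulo $R(n,1)$, their images are
$\tau_l\cdots\tau_nx_{n+1}^re(n,j)$. By \eqref{eq:cosets} again, these form a
basis of the right $R(n)$-module $R(n+1)/R(n,1)$.
\end{proof}

The \emph{intertwiners} $\varphi_k\in R(n)$ are defined by
\[
\varphi_ke(\nu)=
\begin{cases}
\bigl(\tau_k(x_k-x_{k+1})+1\bigr)e(\nu)&\text{if }\nu_k=\nu_{k+1},\\
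\tau_ke(\nu)&\text{if }\nu_k\ne\nu_{k+1}.
\end{cases}
\]

\begin{Lem}\label{lem:phi}
We have $\varphi_kf=s_k(f)\varphi_k$ for $f\in\Pol_n$. Moreover,
$\varphi_k^2e(\nu)$ is equal to $e(\nu)$ if $\nu_k=\nu_{k+1}$, and to
$Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})e(\nu)$ otherwise.
\end{Lem}

\begin{proof}
Only the case $\nu_k=\nu_{k+1}$ needs checking. Omit $e(\nu)$ and put
$d=x_k-x_{k+1}$. Then $\varphi_kx_k-x_{k+1}\varphi_k=-d+d=0$ and
$\varphi_kx_{k+1}-x_k\varphi_k=d-d=0$. Since $\tau_k^2=0$, we have
$\tau_k\varphi_k=\tau_k$. Hence
$\varphi_k^2=\tau_kd\varphi_k+\varphi_k=-\tau_k\varphi_kd+\varphi_k=1$.
\end{proof}

\section{The cyclotomic Khovanov-Lauda-Rouquier algebras}\label{sec:cyc}

\subsection{Definitions}
For each $i\in I$, choose a monic polynomial $a_i^\Lambda(u)\in\cor[u]$ of
degree $\langle h_i,\Lambda\rangle$ in $u$ that is homogeneous when
$\deg u=(\alpha_i|\alpha_i)$. Put
\[
\sa=\sum_{i\in I}a_i^\Lambda(x_1)e(i)\in R(1)\subset R(2)\subset\cdots .
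\]

\begin{Def}
Let $J(0)=0$ and $J(n)=R(n)\,\sa\,R(n)$ for $n\ge1$. The \emph{cyclotomic
algebras} are $\RL(n)=R(n)/J(n)$ and $\RL(\beta)=\RL(n)e(\beta)$, where
$n=|\beta|$.
\end{Def}

We set $\RL(\beta)=0$ for $\beta\notin Q^+$. Since $J(n)\subset J(n+1)$, there
are algebra homomorphisms $\RL(n)\to\RL(n+1)$. They give functors
\begin{align*}
\EL_i&\colon\Mod(\RL(\beta+\alpha_i))\to\Mod(\RL(\beta)),
&\EL_iM&=e(\beta,i)M,\\
\FL_i&\colon\Mod(\RL(\beta))\to\Mod(\RL(\beta+\alpha_i)),
&\FL_iM&=\RL(\beta+\alpha_i)e(\beta,i)\otimes_{\RL(\beta)}M.
\end{align*}

\subsection{The cyclotomic ideal}
Fix $n\ge0$. In $R(n+1)$, put
\[
N=J(n)R(n+1)+R(n+1)J(n),\qquad
\omega=\tau_n\cdots\tau_1\,\sa\,\tau_1\cdots\tau_n .
\]
As $J(n)R(n,1)=R(n,1)J(n)$, the space $N$ is stable under left and right
multiplication by $R(n,1)$. The element $\omega$ commutes with every $e(\nu)$.

Let $Y=\sum_{k=1}^nR(k,n+1-k)$. This is the $\cor$-span of the words in the
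generators from which at least one of $\tau_1,\dots,\tau_n$ is absent. Each
$R(k,n+1-k)$ is spanned by products $yy'$, where $y\in R(k)\subset R(n)$ and
$y'$ commutes with $R(k)$, and so with $\sa$. From $yy'\sa=(y\sa)y'$ and
$\sa yy'=y'(\sa y)$ we obtain
\begin{equation}\label{eq:Y}
Y\sa\subset J(n)R(n+1),\qquad \sa Y\subset R(n+1)J(n).
\end{equation}

\begin{Lem}\label{lem:ideal}
We have $J(n+1)=N+\omega R(n,1)$.
\end{Lem}

\begin{proof}
The right side is clearly contained in the left. Since $\sa$ commutes with
$R(1,n)$, the two decompositions in \eqref{eq:cosets} give
\[
J(n+1)=\sum_{k=0}^n\tau_k\cdots\tau_1\,\sa\,R(n+1)
=\sum_{k=0}^n\sum_{l=1}^{n+1}
\tau_k\cdots\tau_1\,\sa\,\tau_l\cdots\tau_n\,R(n,1).
\]
By \eqref{eq:Y}, the terms with $k<n$ or $l>1$ lie in $N$. The remaining term is
$\omega R(n,1)$.
\end{proof}

\subsection{An identity for $\omega$}
Fix $i\in I$. For $\nu\in I^n$, put
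\[
p_\nu(t)=\prod_{k:\ \nu_k=i}(t-x_k),\qquad
g_\nu(t)=a_i^\Lambda(t)\prod_{k:\ \nu_k\ne i}Q_{i,\nu_k}(t,x_k).
\]

\begin{Lem}\label{lem:key}
If $i$ occurs $m$ times in $\nu\in I^n$, then
\[
\omega\,e(\nu,i)\,p_\nu(x_{n+1})^2\equiv(-1)^m\,e(\nu,i)\,g_\nu(x_{n+1})
\pmod N .
\]
\end{Lem}

\begin{proof}
Let $\Phi=\varphi_1\cdots\varphi_n$ and $\Phi'=\varphi_n\cdots\varphi_1$. We
compute $\Phi'\sa\,\Phi e(\nu,i)$ in two ways. By Lemma~\ref{lem:phi},
\begin{equation}\label{eq:slide}
e(i,\nu)\Phi=\Phi e(\nu,i),\qquad x_1\Phi=\Phi x_{n+1},\qquad
x_{k+1}\Phi=\Phi x_k\quad(1\le k\le n).
\end{equation}
Hence $\sa\,\Phi e(\nu,i)=\Phi e(\nu,i)a_i^\Lambda(x_{n+1})$. Now cancel the
squares $\varphi_1^2,\dots,\varphi_n^2$ in $\Phi'\Phi e(\nu,i)$ one after
another. By Lemma~\ref{lem:phi}, $\varphi_k^2$ contributes $1$ if $\nu_k=i$.
Otherwise it contributes $Q_{\nu_k,i}(x_k,x_{k+1})$, which becomes
$Q_{i,\nu_k}(x_{n+1},x_k)$ when moved to the right of
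$\varphi_{k+1}\cdots\varphi_n$. Thus
\begin{equation}\label{eq:first}
\Phi'\sa\,\Phi e(\nu,i)=e(\nu,i)g_\nu(x_{n+1}).
\end{equation}

Next, expand the $\varphi_k$ in $\Phi'$ and in $\Phi$, and move all polynomials
to the right. Every term that has lost one of the $\tau_k$ belongs to $Y$.
Therefore, modulo $Y$,
\begin{align*}
\Phi'e(i,\nu)&\equiv
\tau_n\cdots\tau_1\,e(i,\nu)\prod_{k:\ \nu_k=i}(x_1-x_{k+1}),\\
\Phi e(\nu,i)&\equiv
\tau_1\cdots\tau_n\,e(\nu,i)\prod_{k:\ \nu_k=i}(x_k-x_{n+1}).
\end{align*}
By \eqref{eq:Y}, these may be substituted on the left and on the right of $\sa$
respectively, if we work modulo $N$. Using \eqref{eq:slide} between the two
substitutions, we find
\[
\Phi'\sa\,\Phi e(\nu,i)
\equiv\tau_n\cdots\tau_1\,\sa\,\Phi e(\nu,i)\,p_\nu(x_{n+1})
\equiv(-1)^m\,\omega\,e(\nu,i)\,p_\nu(x_{n+1})^2 .
\]
Comparison with \eqref{eq:first} proves the lemma.
\end{proof}

\section{$\mathfrak{sl}_2$-categorification}\label{sec:sl2}

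\subsection{The commutation relations}
Fix $\beta\in Q^+$, and put $n=|\beta|$ and $H=\RL(\beta)$. On $\Mod(H)$, the
functors $\EL_i\FL_j$ and $\FL_j\EL_i$ are given by tensoring with the bimodules
\begin{align*}
C_{ij}&=e(n,i)\RL(n+1)e(\beta,j),\\
D_{ij}&=\RL(n)e(n-1,j)\otimes_{\RL(n-1)}e(n-1,i)H,
\end{align*}
where $D_{ij}=0$ if $n=0$. For $k\ge0$ we have bimodule homomorphisms
\begin{align*}
\sigma&\colon q^{-(\alpha_i|\alpha_j)}D_{ij}\to C_{ij},
& y\otimes z&\longmapsto y\tau_nz,\\
\eta_k&\colon q_i^{2k}H\to C_{ii},
& y&\longmapsto y\,x_{n+1}^ke(\beta,i),\\
\varepsilon_k&\colon q_i^{-2}D_{ii}\to q_i^{-2k-2}H,
& y\otimes z&\longmapsto y\,x_n^kz .
\end{align*}
They preserve degrees, and we denote the associated natural transformations by
the same letters.

\begin{Thm}\label{thm:sl2}
Let $\ell=\langle h_i,\Lambda-\beta\rangle$. The following are isomorphisms of
functors on $\Mod(\RL(\beta))$.
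\begin{enumerate}[\rm(a)]
\item For $j\ne i$, the map
$\sigma\colon q^{-(\alpha_i|\alpha_j)}\FL_j\EL_i\to\EL_i\FL_j$.
\item For $\ell\ge0$, the map
\[
(\sigma,\eta_0,\dots,\eta_{\ell-1})\colon\
q_i^{-2}\FL_i\EL_i\oplus\bigoplus_{k=0}^{\ell-1}q_i^{2k}\Id
\longrightarrow\EL_i\FL_i .
\]
\item For $\ell\le0$, the map
\[
(\sigma,\varepsilon_0,\dots,\varepsilon_{-\ell-1})\colon\
q_i^{-2}\FL_i\EL_i\longrightarrow
\EL_i\FL_i\oplus\bigoplus_{k=0}^{-\ell-1}q_i^{-2k-2}\Id .
\]
\end{enumerate}
\end{Thm}

\subsection{Proof of Theorem~\ref{thm:sl2}}
We must show that the corresponding maps of bimodules are bijective, so we may
ignore the gradings. Apply
$\RL(n)\otimes_{R(n)}-\otimes_{R(n)}\RL(n)$ to Proposition~\ref{prop:mackey}.
The result is
\[
R(n+1)/N\simeq
\bigl(\RL(n)\otimes_{\RL(n-1)}\RL(n)\bigr)\oplus\bigl(\RL(n)\otimes_\cor R(1)\bigr).
\]
Put $B_{ij}=e(n,i)\bigl(R(n+1)/N\bigr)e(\beta,j)$. Since
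$e(n,i)\tau_ne(n,j)=e(n-1,j)\tau_ne(n-1,i)$, we get
\begin{equation}\label{eq:B}
B_{ij}=D_{ij}\quad(i\ne j),\qquad B_{ii}=D_{ii}\oplus H[t],
\end{equation}
where $y\otimes z$ stands for the class of $y\tau_nz\,e(\beta,j)$, and $t$ for
$x_{n+1}e(\beta,i)$. The projection $\pr\colon B_{ij}\to C_{ij}$ restricts to
$\sigma$ on $D_{ij}$ and to $\eta_k$ on $Ht^k$. By Lemma~\ref{lem:ideal}, its
kernel is the image of $e(n,i)\,\omega R(n,1)\,e(\beta,j)$. Both $\omega$ and
$R(n,1)$ commute with $e(n,i)$, so this kernel vanishes for $i\ne j$. This
proves (a).

From now on let $j=i$, and drop the subscripts from $B$, $C$ and $D$. Right
multiplication by $R(n,1)$ makes $B$ a right $H[t]$-module. If
$\overline\omega\in B$ is the class of $\omega e(\beta,i)$, then
\begin{equation}\label{eq:C}
\ker(\pr\colon B\to C)=\overline\omega\,H[t].
\end{equation}
Let $\Laur$ be the ring of formal Laurent series in the central variable
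$t^{-1}$, and define
\[
\rho\colon B\longrightarrow\Laur,\qquad
\rho(d+f)=f+\sum_{k\ge0}\varepsilon_k(d)\,t^{-k-1}
\quad(d\in D,\ f\in H[t]).
\]

\begin{Lem}\label{lem:rho}
The map $\rho$ is right $H[t]$-linear, and
\[
\rho(\overline\omega)\in c\,t^\ell+t^{\ell-1}\Pow
\quad\text{for some }c\in\cor_0^\times .
\]
\end{Lem}

\begin{proof}
It is clear that $\rho$ is right $H$-linear, and that it commutes with $t$ on
$H[t]$. For $y\otimes z\in D$, the relation $\tau_nx_{n+1}=x_n\tau_n+1$, valid
on two strands labelled $i$, gives $(y\otimes z)t=yx_n\otimes z+yz$. Hence
\[
\rho\bigl((y\otimes z)t\bigr)=yz+\sum_{k\ge0}yx_n^{k+1}z\,t^{-k-1}
=\rho(y\otimes z)\,t .
\]

Let $m$ be the coefficient of $\alpha_i$ in $\beta$. In $H[t]$, put
$p=\sum_{\nu\in I^\beta}p_\nu(t)e(\nu)$ and
$g=\sum_{\nu\in I^\beta}g_\nu(t)e(\nu)$. Summing Lemma~\ref{lem:key} over
$\nu\in I^\beta$ gives $\overline\omega p^2=(-1)^mg$ in $B$, and therefore
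\[
\rho(\overline\omega)\,p^2=(-1)^mg .
\]
The polynomial $p$ is monic of degree $m$, so it is invertible in $\Laur$. By
\eqref{eq:lead}, $g$ has leading coefficient
$\prod_{\nu_k\ne i}c_{i\nu_k}\in\cor_0^\times$ and degree
\[
\langle h_i,\Lambda\rangle-\sum_{k:\ \nu_k\ne i}a_{i\nu_k}=\ell+2m ,
\]
neither of which depends on $\nu\in I^\beta$. The assertion follows.
\end{proof}

Put $L=t^{\ell-1}\Pow$. Multiplying the decomposition
$\Laur=H[t]\oplus t^{-1}\Pow$ on the left by the unit $\rho(\overline\omega)$,
we obtain
\[
\Laur=\rho(\overline\omega)H[t]\oplus L .
\]
So $f\mapsto\rho(\overline\omega f)$ induces a bijection $H[t]\to\Laur/L$. By
\eqref{eq:C}, this says that $\rho$ maps the kernel of the surjection $\pr$
bijectively onto $\Laur/L$. Consequently
\begin{equation}\label{eq:master}
(\pr,\rho)\colon\ D\oplus H[t]\isoto C\oplus\Laur/L
\end{equation}
is a bijection.

If $\ell\ge0$, the preimage of $C\oplus0$ under \eqref{eq:master} is
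$\rho^{-1}(L)=D\oplus\bigoplus_{k=0}^{\ell-1}Ht^k$. The restriction of
\eqref{eq:master} to this preimage is the map in (b).

If $\ell\le0$, then $L\subset t^{-1}\Pow$, and the preimage of
\[
C\oplus t^{-1}\Pow/L=C\oplus\bigoplus_{k=0}^{-\ell-1}Ht^{-k-1}
\]
is $D$. The restriction of \eqref{eq:master} to $D$ is the map in (c). This
proves Theorem~\ref{thm:sl2}.\qed

\subsection{Exactness of $\FL_i$}

\begin{Thm}\label{thm:proj}
For all $\beta\in Q^+$ and $j\in I$, the right $\RL(\beta)$-module
$\RL(\beta+\alpha_j)e(\beta,j)$ and the left $\RL(\beta)$-module
$e(\beta,j)\RL(\beta+\alpha_j)$ are finitely generated and projective.
\end{Thm}

\begin{proof}
The anti-involution $\psi$ exchanges the two statements. We prove the first by
induction on $n=|\beta|$. The module in question is $\bigoplus_{i\in I}C_{ij}$.
By Theorem~\ref{thm:sl2}, each $C_{ij}$ is, up to shifts, a direct summand of
the sum of $D_{ij}$ and finitely many copies of $H$. If $n=0$, then $D_{ij}=0$.
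If $n>0$, then $\RL(n)e(n-1,j)$ is a finitely generated projective right
$\RL(n-1)$-module by induction. So $D_{ij}$ is a direct summand of a finite sum
of shifts of the projective right $H$-module $e(n-1,i)H$.
\end{proof}

\begin{Cor}\label{cor:exact}
The functors $\EL_i$ and $\FL_i$ are exact. They preserve finitely generated
projective modules, and also modules that are finitely generated over $\cor_0$.
Each $\RL(\beta)$ is a finitely generated projective $\cor$-module.
\end{Cor}

\begin{proof}
The statements on the functors are immediate from Theorem~\ref{thm:proj}. The
last one follows by induction on $|\beta|$, starting from $\RL(0)=\cor$.
\end{proof}

\subsection{The exact sequence of Kang and Kashiwara}
Nothing in this subsection is used later. We include it to show that the
resolution \cite[Theorem 4.7]{KK12} can be recovered from the results above.
Write $M\circ M'=R(m+n)\otimes_{R(m,n)}(M\otimes_\cor M')$ for the convolution
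of an $R(m)$-module $M$ and an $R(n)$-module $M'$.

\begin{Prop}
For $M\in\Mod(\RL(\beta))$ there is a natural exact sequence
\[
0\to q^{(\alpha_i|2\Lambda-\beta)}R(\alpha_i)\circ M\to M\circ R(\alpha_i)
\to\FL_iM\to0 .
\]
\end{Prop}

\begin{proof}
View $H[t]=H\otimes_\cor R(\alpha_i)$ as a quotient of $R(n,1)$, and also as a
quotient of $R(1,n)$ through the flip $r\mapsto r'$ from $R(1,n)$ to $R(n,1)$.
By \eqref{eq:cosets}, both
\[
K_0=R(n+1)\otimes_{R(n,1)}H[t]\quad\text{and}\quad
K_1=R(n+1)\otimes_{R(1,n)}H[t]
\]
are free right $H[t]$-modules of rank $n+1$, if gradings are ignored. The
element $u=\sa\,\tau_1\cdots\tau_n\otimes1\in K_0$ has degree
$(\alpha_i|2\Lambda-\beta)$. For each generator $r$ of $R(1,n)$, the defining
relations give $r\tau_1\cdots\tau_n-\tau_1\cdots\tau_nr'\in Y$. By
\eqref{eq:Y}, $ru=ur'$ for these $r$, and hence for all $r\in R(1,n)$. So
$y\otimes f\mapsto yuf$ defines a bimodule homomorphism
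$\theta\colon K_1\to K_0$. By \eqref{eq:cosets} and \eqref{eq:Y}, its image is
$J(n+1)K_0$. Its cokernel is thus $\RL(\beta+\alpha_i)e(\beta,i)$.

This cokernel is finitely generated over $\cor$, so it is killed by a monic
polynomial $b\in\cor[t]$. After inverting $b$, the map $\theta$ becomes a
surjection between isomorphic finitely generated $\cor[t,b^{-1}]$-modules. Such
a surjection is injective \cite[Theorem 2.4]{Mat86}. Since $b$ acts injectively
on $K_1$, the map $\theta$ is itself injective. By Theorem~\ref{thm:proj}, the
resulting short exact sequence splits as a sequence of right $H$-modules. It
therefore stays exact under $-\otimes_HM$.
\end{proof}

\section{Categorification of $V(\Lambda)$}\label{sec:V}

Assume now that $\cor_0$ is a field. For a graded $\cor$-algebra $S$, let
$\Proj(S)$ be the category of finitely generated graded projective modules, and
$\Rep(S)$ that of graded modules of finite dimension over $\cor_0$. Their
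Grothendieck groups are $\A$-modules. We write $[\Proj(R)]$, $[\Proj(\RL)]$ and
$[\Rep(\RL)]$ for the direct sums of these groups over $\beta\in Q^+$.

By Corollary~\ref{cor:exact}, we can define operators $\sE_i$ and $\sF_i$
between the summands indexed by $\beta$ and $\beta+\alpha_i$ as follows:
\begin{align*}
\sE_i&=q_i^{1-\langle h_i,\Lambda-\beta\rangle}[\EL_i],&
\sF_i&=[\FL_i]&&\text{on }[\Proj(\RL)],\\
\sE_i&=[\EL_i],&
\sF_i&=q_i^{1-\langle h_i,\Lambda-\beta\rangle}[\FL_i]&&\text{on }[\Rep(\RL)].
\end{align*}
The summand indexed by $\beta$ is given the weight $\Lambda-\beta$.

\begin{Lem}\label{lem:comm}
On $[\Proj(\RL(\beta))]$ we have
$\sE_i\sF_j-\sF_j\sE_i=\delta_{ij}[\langle h_i,\Lambda-\beta\rangle]_i$.
\end{Lem}

\begin{proof}
With $\ell=\langle h_i,\Lambda-\beta\rangle$, the left side is
\[
q_i^{a_{ij}-1-\ell}
\bigl([\EL_i\FL_j]-q^{-(\alpha_i|\alpha_j)}[\FL_j\EL_i]\bigr).
\]
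By Theorem~\ref{thm:sl2}, this is zero for $i\ne j$. For $i=j$ it is
$q_i^{1-\ell}(q_i^{2\ell}-1)/(q_i^2-1)=[\ell]_i$, whatever the sign of $\ell$.
\end{proof}

We use the following form of the categorification of $U_\A^-(\g)$. It is due to
Khovanov and Lauda \cite{KL09,KL11}; see \cite{KOP12} for a treatment with
arbitrary $Q_{ij}$.

\begin{Thm}\label{thm:KL}
Suppose that $\cor=\cor_0$.
\begin{enumerate}[\rm(a)]
\item Up to shift, $R(\beta)$ has finitely many simple graded modules. They are
finite-dimensional and absolutely simple. Every object of $\Proj(R(\beta))$ is
uniquely a direct sum of shifts of their projective covers.
\item There is an $\A$-linear isomorphism
$\gamma\colon U_\A^-(\g)\isoto[\Proj(R)]$ such that
$\gamma(f_{\nu_n}\cdots f_{\nu_1})=[R(n)e(\nu)]$ for all $\nu\in I^n$.
\end{enumerate}
\end{Thm}

In (b) we have composed the usual isomorphism with the anti-automorphism fixing
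the $f_i$. The theorem carries over to our $\cor$, because reduction modulo
$\cor_{>0}$ changes neither the simple graded modules nor the isomorphism
classes in $\Proj(R(\beta))$. Indeed, the grading of $R(\beta)$ is bounded
below, so the graded Nakayama lemma applies. Moreover, for a finitely generated
graded free module $F$, the degree zero part of $\cor_{>0}\End(F)$ is nilpotent,
so idempotents lift.

The simple $\RL(\beta)$-modules are the simple $R(\beta)$-modules killed by
$J(n)$. Their projective covers are the non-zero modules $X/J(n)X$, with
$X\in\Proj(R(\beta))$ indecomposable. Thus $[\Proj(\RL)]$ is a free $\A$-module
in which non-zero projective modules have non-zero classes, and
$X\mapsto X/J(n)X$ induces a surjection
\begin{equation}\label{eq:surj}
[\Proj(R)]\twoheadrightarrow[\Proj(\RL)].
\end{equation}
Let $X^\psi$ denote a left module $X$ made into a right module by $\psi$. By
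absolute simplicity, the $\A$-bilinear pairing
\begin{equation}\label{eq:pair}
([X],[M])=\sum_{k\in\Z}q^k\dim_{\cor_0}\bigl(X^\psi\otimes_{\RL(\beta)}M\bigr)_k
\end{equation}
between $[\Proj(\RL(\beta))]$ and $[\Rep(\RL(\beta))]$ is perfect.

\begin{Thm}\label{thm:main}
The operators $\sE_i$ and $\sF_i$ make $[\Proj(\RL)]$ and $[\Rep(\RL)]$ into
$U_\A(\g)$-modules, and
\[
[\Proj(\RL)]\simeq V_\A(\Lambda),\qquad
[\Rep(\RL)]\simeq V_\A(\Lambda)^\vee .
\]
\end{Thm}

\begin{proof}
Identify $M(\Lambda)$ with $U_q^-(\g)$. Composing $\gamma$ with \eqref{eq:surj}
and extending scalars, we obtain a weight-preserving surjection
\[
\pi\colon M(\Lambda)\to\Q(q)\otimes_\A[\Proj(\RL)]
\]
which maps $U_\A^-(\g)v_\Lambda$ onto $[\Proj(\RL)]$ and satisfies
\[
\pi(f_{\nu_n}\cdots f_{\nu_1}v_\Lambda)=[\RL(n)e(\nu)]
=\sF_{\nu_n}\cdots\sF_{\nu_1}[\cor].
\]
Hence $\pi f_i=\sF_i\pi$. Since $\sE_i[\cor]=0$, Lemma~\ref{lem:comm} and
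induction on $n$ give $\pi e_i=\sE_i\pi$. So $\ker\pi$ is a
$U_q(\g)$-submodule, and it is proper because $[\cor]\ne0$.

Let $r=\langle h_i,\Lambda\rangle+1$ and $X=\RL(r\alpha_i)$, so that
$[X]=\pi(f_i^rv_\Lambda)$. Then $\sE_i[X]=\pi(e_if_i^rv_\Lambda)=0$, which
forces the projective module $\EL_iX$ to vanish. But $\EL_iX=X$ as
$\cor$-modules, since all strands are labelled $i$. Thus
$\pi(f_i^rv_\Lambda)=0$. By Proposition~\ref{prop:hw}, $\pi$ factors through the
irreducible module $V(\Lambda)$. It is therefore injective on $V(\Lambda)$, and
it restricts to an isomorphism $V_\A(\Lambda)\isoto[\Proj(\RL)]$.

Finally, associativity of the tensor product gives
\[
(\FL_iX)^\psi\otimes M\simeq X^\psi\otimes\EL_iM,\qquad
(\EL_iX)^\psi\otimes M\simeq X^\psi\otimes\FL_iM,
\]
where the tensor products are taken over the appropriate cyclotomic algebras.
So under \eqref{eq:pair}, the operators $\sE_i$ and $\sF_i$ on $[\Rep(\RL)]$ are
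the transposes of $\sF_i$ and $\sE_i$ on $[\Proj(\RL)]$. As the pairing is
perfect, it identifies $[\Rep(\RL)]$ with $V_\A(\Lambda)^\vee$, and
$\sE_i$, $\sF_i$ with $e_i$, $f_i$.
\end{proof}

\end{document}
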